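\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ef}{\hat{E}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\syn}{\mathrm{syn}}
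\newcommand{\an}{\mathrm{an}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\title[The syntomic polylogarithm on the whole modular curve]{The syntomic realization of the elliptic polylogarithm on the whole modular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, we compute the Frobenius structure of the elliptic polylogarithm over the whole modular curve over $\Zp$, supersingular points included. It is a negative moment of an Eisenstein distribution on the lattice of Hodge--Tate periods of the formal group. This removes the ordinarity hypothesis from a theorem of Sprang, and gives a formula for the syntomic Eisenstein classes of supersingular curves without complex multiplication. We also prove a version for abelian schemes of any dimension.
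\end{abstract}

\maketitle

\section{Introduction}
The $p$-adic Beilinson conjectures compare non-critical values of $p$-adic $L$-functions with syntomic regulators of motivic classes. For modular forms and for Hecke characters of imaginary quadratic fields, the relevant classes come from the elliptic polylogarithm of Beilinson and Levin \cite{BL}. One therefore wants a formula for its syntomic realization, that is, for the Frobenius structure on the polylogarithmic extension.

The known formulas assume either complex multiplication or ordinary reduction. Bannai, Kobayashi and Tsuji \cite{BKT} treat a single CM elliptic curve at a good prime $p\geq5$, which may be supersingular. Bannai and Kings \cite{BKi} compute the specializations at torsion sections, the Eisenstein classes, over the ordinary locus of the modular curve. The result closest to ours is due to Sprang \cite{Sp3}. Over the ordinary locus, and on the residue discs of torsion sections of order prime to $p$, he expresses the polylogarithm itself by moment functions of Katz' two-variable Eisenstein measure. His formula uses the Frobenius lift defined by the canonical subgroup, and an isomorphism between the formal group and $\widehat{\mathbb G}_m$. Neither exists over the whole modular curve. More recently, $p$-adic elliptic polylogarithms of a fixed curve have been used in the Chabauty--Kim method \cite{BBD}.

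In this paper we make no assumption on the type of good reduction, on the endomorphisms or on $p$. Let $N\geq3$ and $D>1$ be prime to $p$, let $\Ecal\to M$ be the universal elliptic curve of level $\Gamma(N)$ over $\Zp$, and put $U=\Ecal\setminus\Ecal[D]$. The de Rham polylogarithm is given by explicit algebraic $1$-forms $L_n$ on $U$ with values in the logarithm sheaves $\Log^n$ \cite{Sp2}. The Frobenius structure is given by sections $\rho_n(z,z')$, defined for all pairs of integral points of $U$ such that $z'$ reduces to the Frobenius image of $z$. For a Frobenius lift $\phi$, the usual representative of the syntomic class is $\rho_n(z,\phi(z))$.

Let $E$ be the fibre of $\Ecal$ over an $\Ocal_{\Cp}$-point of $M$. The group $\Lambda=\mathrm{Hom}(\Ef,\widehat{\mathbb G}_m)$ is free of rank one or two over $\Zp$, and it embeds into $\Cp$ by the derivative at the origin. We write $\chi_\lambda$ for the homomorphism with derivative $\lambda$. The restriction of $L_n$ to the residue disc of $z$ in $E$ is the Fourier transform of a distribution $\mu_z$ on $\Lambda$, the Eisenstein distribution.

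\begin{thm*}[cf.\ Theorem \ref{thm_main}]
Let $E$ have ordinary or supersingular reduction. Let $C$ be any subgroup of order $p$ of $\Ef$, let $C^\perp\subset\Lambda$ be its annihilator, and let $\varphi\colon E\to E/C$ be the quotient. For every pair $(z,z')$ as above with $z$ in $E$,
\[
\rho_n(z,z')=\int_{\Lambda\setminus C^\perp}\lambda^{-1}\,\dd\mu_z(\lambda)-\frac1p\,\varphi_\#^{-1}\int_{\varphi(z)}^{z'}L_n .
\]
Here $\varphi_\#$ is the isomorphism of logarithm sheaves induced by $\varphi$, and the last integral is taken inside one residue polydisc. On the residue disc of a torsion point $t$, and in a suitable basis $w^{[k,l]}$,
\[
\rho_n\big(t+s,\varphi(t+s)\big)=\sum_{k+l\leq n}(-1)^l\,l!\int_{\Lambda\setminus C^\perp}\lambda^{-(l+1)}\chi_\lambda(s)\,\dd\mu_{t,k}(\lambda)\cdot w^{[k,l]},
\]
where the $\mu_{t,k}$ are scalar components of $\mu_t$.
\end{thm*}

A subgroup $C$ always exists, so the theorem determines $\rho_n$ everywhere. For ordinary $E$ we have $\Lambda\setminus C^\perp\cong\Zp^\times$, and the second formula becomes Sprang's. We deduce a series for $\rho_n(z,\varphi(z))$ with algebraic terms, which converges at a geometric rate independent of $E$ (Corollary \ref{cor_series}). We also obtain a closed formula for the Eisenstein classes at all supersingular points (Corollary \ref{cor_eis}).

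Theorem \ref{thm_abelian} treats abelian schemes of any dimension $g$, again without assuming ordinarity. For $g\geq2$ it is less complete. It computes the Frobenius structure modulo the Hodge filtration, and only over loci where Frobenius lifts to an isogeny, such as the ordinary locus.

The proof has two steps. First, every subgroup of order $p$ of $\Ef$ lifts the kernel of Frobenius, so a Hecke correspondence can replace the canonical Frobenius lift. Along this correspondence $\rho_n$ turns out to be an average of integrals inside residue discs. The idea of fixing constants of integration by a distribution relation is taken from \cite{BKT}, \cite{BFK} and \cite{Sp3}. Second, we rewrite the average as a moment. The Fourier theory for this goes back to Amice and Schneider--Teitelbaum \cite{ST}. It was extended to arbitrary $p$-divisible groups by Kings--Sprang \cite{KS} and by Graham--van Hoften--Howe \cite{GHH}, who also construct a one-variable Eisenstein distribution over the whole modular curve. The existence of $\mu_z$ follows from their results. We construct it directly because we need a bound that is uniform in $E$.

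\section{Rigid syntomic cohomology}
We use syntomic cohomology with coefficients as in \cite{Ban} and \cite[Appendix]{BKi}, phrased so that no Frobenius lift has to be chosen. Write $\oo$ for the valuation ring of $\Cp$, and normalize $|p|=1/p$.

Let $X$ be a smooth quasi-projective $\Zp$-scheme and $\Fr$ the absolute Frobenius of $X_{\Fp}$. The graph of $\Fr$ embeds $X_{\Fp}$ into $X\times X$. Its tube $P_X$ has the points
\[
P_X(\Cp)=\{(z,z')\in X(\oo)^2:\ \bar z'=\Fr(\bar z)\}.
\]
Let $\Mcal$ be a filtered overconvergent $F$-isocrystal on $X$. We use the same letter for the underlying filtered connection on $X_{\Qp}$. Overconvergent isocrystals and their cohomology can be realized in any smooth embedding \cite[Chapters 7, 8]{LS}. In ours, $\Mcal$ is realized by $\pr_1^*\Mcal$ and its Frobenius pullback by $\pr_2^*\Mcal$. The Frobenius structure is thus a horizontal isomorphism
\[
\Phi\colon \pr_2^*\Mcal\xrightarrow{\ \sim\ }\pr_1^*\Mcal
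\]
on a strict neighbourhood of $P_X$, and the overconvergent de Rham complex of $\pr_1^*\Mcal$ computes $R\Gamma_\rig(X_{\Fp},\Mcal)$. We put
\begin{equation}\label{eq_cone}
R\Gamma_\syn(X,\Mcal)=\mathrm{Cone}\Big(F^0R\Gamma_\dR(X_{\Qp},\Mcal)\xrightarrow{\pr_1^*-\Phi\pr_2^*}R\Gamma_\rig(X_{\Fp},\Mcal)\Big)[-1],
\end{equation}
where the Hodge filtration is defined by logarithmic forms on a compactification. If $\phi$ is an overconvergent Frobenius lift, pullback along $(\mathrm{id},\phi)$ is a quasi-isomorphism from \eqref{eq_cone} to the complex used in \cite{BKi} and \cite{Sp3}. The Tate twist $\Mcal(g)$ has filtration $F^{\bullet+g}$ and Frobenius structure $p^{-g}\Phi$.

\section{The syntomic polylogarithm class}\label{sec_pol}
Let $\pi\colon A\to S$ be an abelian scheme of relative dimension $g$ over a smooth affine $\Zp$-scheme. Let $e$ be its zero section and $\Hcal=H^1_\dR(A/S)^\vee$. The sheaf $\Log^1$ is the extension of $\Ocal_A$ by $\pi^*\Hcal$, as a module with connection, whose relative class is $\mathrm{id}_\Hcal$, together with a horizontal splitting $\one_e$ along $e$. On the generic fibre put $\Log^n=\mathrm{Sym}^n\Log^1$, and write $\one_e$ also for $\one_e^n/n!$. The projection $\Log^1\to\Ocal_A$, extended as a derivation, gives transition maps $\Log^{n+1}\to\Log^n$. The $\Log^n$ are filtered overconvergent $F$-isocrystals, and the transition maps and $\one_e$ respect this structure. From now on $\Phi$ is the Frobenius structure of the untwisted sheaf $\Log^n$.

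We need the following standard properties in characteristic zero; see \cite{BL}, \cite{Wil}, \cite[Chapter 1]{Sch} and \cite[\S\S3, 6]{Sp3}.
\begin{itemize}
\item[(L1)] $\Log^n$ is an iterated extension of the $\pi^*\mathrm{Sym}^k\Hcal$ for $k\leq n$. On a fibre of $\pi$, a horizontal endomorphism of $\Log^n$ that fixes $\one_e$ is the identity.
\item[(L2)] An isogeny $\varphi\colon A\to A'$ induces a horizontal filtered isomorphism $\varphi_\#\colon\Log^n_A\to\varphi^*\Log^n_{A'}$ preserving $\one_e$. It is compatible with composition and with the transition maps. It is the $n$-th symmetric power of the map for $n=1$, which induces $\varphi_*$ on $\Hcal$ and the identity on $\Ocal_A$.
\item[(L3)] The transition maps are zero on $H^j_\dR(A/S,\Log^n)$ for $j<2g$.
\end{itemize}
For a point $t$ killed by an integer $a>0$ put $\one_t=[a]_\#^{-1}\one_e\in F^0\Log^n_t$. Then $\varphi_\#\one_t=\one_{\varphi(t)}$.

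Let $D>1$ be prime to $p$ and $U=A\setminus A[D]$. The de Rham polylogarithm is the element $\pol_\dR\in\varprojlim_nF^0H^{2g-1}_\dR(U_{\Qp},\Log^n(g))$ with residues
\begin{equation}\label{eq_res}
(D^{2g}-1)\one_e\ \text{ at }e,\qquad -\one_d\ \text{ at }d\in A[D]\setminus\{e\};
\end{equation}
see \cite{Wil} and \cite{KR}. The construction of the syntomic class in \cite[\S3]{Sp3} needs no Frobenius lift, as we now recall.

\begin{prop}
There is a unique $\pol_\syn\in\varprojlim_nH^{2g-1}_\syn(U,\Log^n(g))$ that maps to $\pol_\dR$.
\end{prop}
\begin{proof}
By (L3) and the Leray spectral sequence, the system $H^i(A,\Log^n)$ is pro-zero for $i<2g$. This holds in de Rham cohomology, and also in rigid cohomology because $\pi$ is proper \cite[Proposition A.7]{BKi}. By the localization sequence (\cite{Tsu} in the rigid case), the system $H^{2g-2}(U,\Log^n)$ is pro-zero and the residue map is injective on $\varprojlim_nH^{2g-1}(U,\Log^n(g))$. The residues \eqref{eq_res} are Frobenius invariant, hence so is the image of $\pol_\dR$ in rigid cohomology. Finally, $H^{2g-1}_\syn$ surjects onto the Frobenius invariant part of $F^0H^{2g-1}_\dR$, with kernel a quotient of the pro-zero system $H^{2g-2}_\rig$.
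\end{proof}

Until Section \ref{sec_abelian}, $A\to S$ is the universal elliptic curve $\Ecal\to M$ of level $\Gamma(N)$, with $N\geq3$ prime to $p$. Any other family is a pullback of this one after a finite \'etale base change. Since $F^0(\Log^n(1))=0$, the class $\pol_\syn$ is represented by unique pairs $(\rho_n,L_n)$, as in \cite[Proposition A.16]{BKi}. Here $L_n$ is a closed logarithmic $1$-form on $U_{\Qp}$ with values in $F^0\Log^n$, and $\rho_n$ is a section of $\pr_1^*\Log^n$ on a strict neighbourhood of $P_U$ with
\begin{equation}\label{eq_diff}
\nabla\rho_n=\pr_1^*L_n-p^{-1}\Phi\,\pr_2^*L_n .
\end{equation}
By uniqueness, these pairs are compatible with the transition maps.

\section{The de Rham realization and its distribution relation}
The forms $L_n$ are constructed explicitly in \cite[\S5]{Sp2} from the Kronecker section of the Poincar\'e bundle. Let $l_n$ be the restriction of $L_n$ to a fibre $E$ over $\Cp$. We use only that $(l_n)_n$ is a compatible system of sections of $F^0\Log^n\otimes\Omega^1_E(E[D])$ with residues \eqref{eq_res}.

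Let $\varphi\colon E\to E'$ be an isogeny with kernel $C$. Translation by $\tau\in C$ acts on $\varphi^*\Log^n_{E'}$. Through $\varphi_\#$ it defines a horizontal operator $T_\tau$ on sections and forms with values in $\Log^n_E$, which preserves the Hodge filtration. The following relation is known \cite[Appendix A]{Sp1}; we include a proof by residues.

\begin{lem}\label{lem_dist}
If $\deg\varphi$ is prime to $D$ and $l_n'$ is the form on $E'$, then
\[
\sum_{\tau\in C}T_\tau l_n=\varphi_\#^{-1}\varphi^*l_n'.
\]
\end{lem}
\begin{proof}
Both sides have values in $F^0\Log^n$ and simple poles along $E[D]+C$. Their residues agree, because $\varphi$ is \'etale, maps $E[D]$ isomorphically to $E'[D]$ and satisfies $\varphi_\#\one_d=\one_{\varphi(d)}$. So the differences form a compatible system in $H^0(E,F^0\Log^n\otimes\Omega^1_E)$. The bundle $F^0\Log^n$ is the $n$-th symmetric power of the non-split extension of $\Ocal_E$ by $F^0\Hcal\otimes\Ocal_E$. By \cite{Ati}, its space of global sections is the line $\mathrm{Sym}^nF^0\Hcal$, which the transition map kills. Hence the system is zero.
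\end{proof}

\section{Isogenies lifting Frobenius}
Fix $(E,\alpha)\in M(\oo)$, where $\alpha$ is the level structure. Choose a coordinate $s$ on $\Ef$ over $\oo$. It identifies the generic fibre of $\Ef$ with the open unit disc $\DD$, and the residue disc of $z\in E(\oo)$ is $z+\DD$. Let $\ell(s)=s+\cdots$ be the formal logarithm and $\omega=\dd\ell$ the invariant differential. Write
\[
\nabla b=\theta(b)\,\omega,\qquad l_n=\xi_n\,\omega
\]
for local sections $b$ of $\Log^n$ on $E$.

Put $\delta(z)=|s|$ if $z=d+s$ with $d\in E[D]$ and $s\in\DD$, and $\delta(z)=1$ otherwise. For $r<1$ let $E_r=\{\delta>r\}\subset E^\an$. The affinoid $\{\delta=1\}$ consists of the points of $U(\oo)$ in this fibre.

\subsection{Integrals inside residue discs}
By (L1), the pullback of $\Log^n$ under the addition $E^\an\times\DD\to E^\an$ is unipotent along $\DD$. Integrating in $s$, we identify it with $\pr_1^*\Log^n$. Thus the fibres of $\Log^n$ over one residue disc are identified by parallel transport, analytically in all variables. We use this identification without further notation.

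Define polynomials $B_j(X)$ of degree $j$, and $\beta_j(X)=B_j(X)/X$ for $j\geq1$, by
\[
\exp(X\ell(s))=\sum_{j\geq0}B_j(X)s^j .
\]
Let $b$ be a section of $\Log^n$ on $\{\delta\geq r\}$, where $r\in|\Cp^\times|$ and $r\leq1$. Then $b(z+s)$ is analytic on $\{\delta\geq r\}\times\{|s|<r\}$, and so is its primitive with respect to $\dd\ell(s)$. Taylor's formula in the variable $\ell(s)$ gives their expansions on this space:
\begin{equation}\label{eq_taylor}
b(z+s)=\sum_{j\geq0}\big(B_j(\theta)b\big)(z)\,s^j,\qquad
\int_z^{z+s}b\,\omega=\sum_{j\geq1}\big(\beta_j(\theta)b\big)(z)\,s^j .
\end{equation}

Let $C\subset\DD$ be a finite subgroup, $\varphi\colon E\to E'=E/C$ the quotient, and $r(C)=\max_{\tau\in C}|\tau|$. Put
\begin{equation}\label{eq_R}
R_{C,n}(z)=-\frac1{\#C}\sum_{\tau\in C}\int_z^{z+\tau}l_n .
\end{equation}

\begin{lem}\label{lem_R}
For $\tau\in C$ we have $(T_\tau b)(z)=b(z+\tau)$. The section $R_{C,n}$ is analytic on $E_{r(C)}$, and
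\[
\nabla R_{C,n}=l_n-\frac1{\#C}\,\varphi_\#^{-1}\varphi^*l_n' .
\]
\end{lem}
\begin{proof}
A horizontal basis of $\Log^n_{E'}$ on the residue disc of $\varphi(z)$ pulls back to a horizontal basis on $z+\DD$ that is fixed by $T_\tau$. This proves the first claim. Analyticity follows from \eqref{eq_taylor} for all $r>r(C)$. Applying $\theta$ termwise to the second series in \eqref{eq_taylor} gives $\theta\int_z^{z+\tau}l_n=T_\tau\xi_n-\xi_n$. Now use Lemma \ref{lem_dist}.
\end{proof}

\subsection{The Frobenius structure along an isogeny}
Suppose now that $C\subset\DD$ has order $p$. There is one such subgroup if $E$ has ordinary reduction, and there are $p+1$ otherwise. The special fibre of the closure of $C$ is a subscheme of length $p$ supported at the origin, so it is the kernel of the relative Frobenius. Hence $(E',\varphi\circ\alpha)\in M(\oo)$ reduces to the Frobenius image of $(E,\alpha)$, and $\varphi$ reduces to the relative Frobenius. We obtain a morphism
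\[
\iota\colon E^\an\to P_{\Ecal},\qquad z\mapsto(z,\varphi(z)).
\]

\begin{lem}\label{lem_Phi}
We have $\iota^*\Phi=\varphi_\#^{-1}$.
\end{lem}
\begin{proof}
The composite $\iota^*\Phi\circ\varphi_\#$ is a horizontal endomorphism of $\Log^n$ on $E^\an$. It is algebraic by GAGA and fixes $\one_e$, so (L1) applies.
\end{proof}

\begin{prop}\label{prop_average}
For every subgroup $C\subset\DD$ of order $p$ we have $\iota^*\rho_n=R_{C,n}$.
\end{prop}
\begin{proof}
The preimage under $\iota$ of a strict neighbourhood of $P_U$ is a strict neighbourhood of $\{\delta=1\}$. So $\iota^*\rho_n$ is defined on $E_r$ for some $r$ with $r(C)<r<1$. By \eqref{eq_diff} and Lemmas \ref{lem_R} and \ref{lem_Phi}, the difference $\sigma_n=\iota^*\rho_n-R_{C,n}$ is horizontal on $E_r$.

On the residue disc of $d\in E[D]$ choose a horizontal basis of $\Log^n$. The coefficients of $\sigma_n$ are constant on the annulus $r<|s|<1$, so $\sigma_n$ extends over the disc. Therefore $\sigma_n$ is a horizontal section on all of $E^\an$, and it is algebraic by GAGA. The $\sigma_n$ are compatible with the transition maps, so they vanish by (L3).
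\end{proof}

\begin{rem}
The domain found here is optimal in two respects. First, $\iota^*\rho_n$ continues to $\{\delta>r(C)\}$ but not to $\{\delta\geq r(C)\}$, since its derivative has poles along $E[D]+C$.

Second, let $C$ be a subgroup of order $p$ not contained in $\DD$. Then the equation of Lemma \ref{lem_R} has no analytic solution outside the residue discs of $E[D]+C$, even for $n=0$. Indeed, let $f$ have divisor $D^2[e]-E[D]$. Then $l_0=\dd\log f$, because both forms have the same residues and are invariant under $[-1]$. Let $f'$ be the corresponding function on $E'$. The divisor of $G=f^p/\varphi^*f'$ has non-zero reduction. If $\dd\log G=\dd H$ with $H$ analytic, then $G^{p^m}$ is a constant multiple of $\exp(p^mH)$ for large $m$. After scaling it would have constant reduction, a contradiction.
\end{rem}

\section{The Eisenstein distribution}
Let $h\in\{1,2\}$ be the height of $\Ef$. A homomorphism $\Ef\to\widehat{\mathbb G}_m$ over $\oo$ has the form $\chi_\lambda(s)=\exp(\lambda\ell(s))$ for a unique $\lambda$. So we identify the group of these homomorphisms with
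\[
\Lambda=\{\lambda\in\oo:\ \chi_\lambda(s)\in\oo[[s]]\}.
\]
By Cartier duality \cite{Tat}, $\Lambda$ is free of rank $h$ over $\Zp$, and $(\lambda,\tau)\mapsto\chi_\lambda(\tau)$ is a perfect pairing $\Lambda/p^m\Lambda\times\Ef[p^m]\to\mu_{p^m}$. For a finite subgroup $C\subset\DD$, let $C^\perp\subset\Lambda$ be its annihilator.

\subsection{A uniform estimate}
The connection $\Log^1$ on $E$ is defined over $\oo$ by the same extension class. Thus $\mathrm{Sym}^n\Log^1$ is a lattice in $\Log^n$, stable under $\theta$. Let $\Bcal$ be the Banach space of sections of $\Log^n$ on $\{\delta=1\}$, with the supremum norm defined by this lattice. For $\lambda\in\Lambda$ and $m\geq0$ put
\[
e_{\lambda,m}=p^{-hm}\sum_{\tau\in\Ef[p^m]}\chi_\lambda(\tau)^{-1}T_\tau .
\]
As $\lambda$ runs through $\Lambda/p^m\Lambda$, these are orthogonal idempotents of $\mathrm{End}(\Bcal)$ with sum $1$, and they commute with $\theta$. Moreover $e_{\lambda,m}$ is the sum of the $e_{\lambda',m+1}$ with $\lambda'\equiv\lambda\bmod p^m\Lambda$.

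\begin{lem}\label{lem_estimate}
For all $\lambda\in\Lambda$ and $j,m\geq0$ we have $\|(\theta-\lambda)^je_{\lambda,m}\|\leq p^{m(h+n-j)}$.
\end{lem}
\begin{proof}
For $n=1$, the map $[p^m]_\#$ is defined over $\oo$ and is an extension of the identity by multiplication by $p^m$. So for any $n$ the map $[p^m]_\#$ has norm at most $1$, and its inverse has norm at most $p^{mn}$.

Let $b\in\Bcal$ and $c=[p^m]_\#e_{\lambda,m}b$. Translations by $\Ef[p^m]$ are isometries on sections of $[p^m]^*\Log^n$, so $\|c\|\leq p^{hm}\|b\|$. Translation by $\tau$ multiplies $c$ by $\chi_\lambda(\tau)$. The map $[p^m]$ from $z+\DD$ to $p^mz+\DD$ is a finite \'etale Galois cover with group $\Ef[p^m]$. On $z+\DD$ we can therefore write
\[
c=\chi_\lambda(s)\cdot[p^m]^*c'
\]
with a section $c'$ of $\Log^n$ on $p^mz+\DD$. Since $|\chi_\lambda|=1$, we have $\|c'\|\leq\|c\|$. By the chain rule,
\[
(\theta-\lambda)^jc=p^{mj}\chi_\lambda(s)\cdot[p^m]^*(\theta^jc').
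\]
In a basis of the lattice, $\theta$ is the sum of $\ell'(s)^{-1}\dd/\dd s$ and a matrix over $\oo[[s]]$, and $\ell'(s)\in\oo[[s]]^\times$. So $\theta$ does not increase the supremum norm on a residue disc. It follows that $\|(\theta-\lambda)^jc\|\leq p^{m(h-j)}\|b\|$. Now apply $[p^m]_\#^{-1}$.
\end{proof}

\subsection{Functions of $\theta$}
Let $\Acal_m$ be the algebra of functions $f\colon\Lambda\to\Cp$ that have, on each coset $\lambda_0+p^m\Lambda$, an expansion
\[
f(\lambda)=\sum_{j\geq0}a_j\Big(\frac{\lambda-\lambda_0}{p^m}\Big)^j,\qquad a_j\to0 .
\]
The expansions are unique because the cosets are infinite. So $\Acal_m$ is a finite product of Tate algebras, with norm $\|f\|_m=\max|a_j|$. Put $\Acal=\bigcup_m\Acal_m$. A \emph{distribution} is a linear form on $\Acal$ that is continuous on each $\Acal_m$. For $\widehat{\mathbb G}_m$, the next construction is in the spirit of \cite{How}. Explicit estimates for Lubin--Tate groups are given in \cite{BKo}.

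\begin{prop}\label{prop_calculus}
\begin{itemize}
\item[(a)] There is a unique algebra homomorphism $\Acal\to\mathrm{End}(\Bcal)$, $f\mapsto f(\theta)$, that is continuous on each $\Acal_m$, sends the function $\lambda$ to $\theta$, and sends the characteristic function of $\lambda_0+p^m\Lambda$ to $e_{\lambda_0,m}$. It satisfies $\|f(\theta)\|\leq p^{m(h+n)}\|f\|_m$.
\item[(b)] For $s\in\DD$, the series $\sum_jB_j(\lambda)s^j=\chi_\lambda(s)$ and $\sum_j\beta_j(\lambda)s^j$ converge in some $\Acal_m$. The corresponding operators are those of \eqref{eq_taylor}.
\item[(c)] A distribution $\nu$ is determined by the function $s\mapsto\int\chi_\lambda(s)\,\dd\nu(\lambda)$.
\end{itemize}
\end{prop}
\begin{proof}
(a) If $f$ is given by a polynomial $Q_{\lambda_0}$ on each coset $\lambda_0+p^m\Lambda$, put $f(\theta)=\sum_{\lambda_0}Q_{\lambda_0}(\theta)e_{\lambda_0,m}$. This is multiplicative, and unchanged when $m$ increases. Lemma \ref{lem_estimate} gives the bound for such $f$, and these functions are dense in $\Acal_m$.

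(b) Choose $r\in|\Cp^\times|$ with $|s|<r<1$. Choose $m$ such that $|p^m\ell|<|p|^{1/(p-1)}$ on the closed disc of radius $r$. For $\lambda_0\in\Lambda$, the series
\[
\sum_jB_j(\lambda_0+p^mY)Z^j=\chi_{\lambda_0}(Z)\exp(p^mY\ell(Z))
\]
is analytic and bounded by $1$ for $|Y|\leq1$, $|Z|\leq r$. Hence $\|B_j\|_m\leq r^{-j}$. On each factor of $\Acal_m$ the norm is multiplicative and $\lambda$ has norm at least $p^{-m}$, so $\|\beta_j\|_m\leq p^mr^{-j}$. Both series converge, and (a) can be applied termwise.

(c) If $\sum_j\nu(B_j)s^j$ vanishes on $\DD$, then $\nu$ kills all polynomials. By (b) it kills $Q(\lambda)\chi_\lambda(\tau)$ for every polynomial $Q$ and every torsion point $\tau\in\DD$. These functions span the locally polynomial functions, so $\nu=0$.
\end{proof}

\begin{defin}
For $z\in E(\oo)$ with $\delta(z)=1$, the \emph{Eisenstein distribution} $\mu_z$ with values in $\Log^n_z$ is given by $\int f\,\dd\mu_z=(f(\theta)\xi_n)(z)$.
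\end{defin}

By Proposition \ref{prop_calculus},
\begin{equation}\label{eq_moments}
\int_\Lambda\chi_\lambda(s)\,\dd\mu_z=\xi_n(z+s),\qquad\int_\Lambda\lambda^j\,\dd\mu_z=(\theta^j\xi_n)(z).
\end{equation}
So the moments are the iterated derivatives of the Kronecker section. At torsion points these derivatives give the algebraic Eisenstein--Kronecker series of \cite[\S4]{Sp1}.

\subsection{Scalar components}
Let $t$ be a torsion point of any order with $\delta(t)=1$. Every residue disc in $\{\delta=1\}$ contains such a point. Choose a basis $v$ of $F^0\Hcal$ and an element $u\in\Hcal$ with $\langle u,\omega\rangle=1$. A section $\epsilon$ of $F^0\Log^1$ on $t+\DD$ that lifts $1$ satisfies $\theta\epsilon=u+av$ for some function $a$. Subtracting a primitive of $a$ times $v$, we find a unique such $\epsilon$ with $\theta\epsilon=u$ and $\epsilon(t)=\one_t$. The sections
\[
w^{[k,l]}=\frac{\epsilon^{n-k-l}}{(n-k-l)!}\,\frac{v^k}{k!}\,\frac{u^l}{l!}\qquad(k+l\leq n)
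\]
form a basis of $\Log^n$ on $t+\DD$, and the $w^{[k,0]}$ form a basis of $F^0\Log^n$. Put $w^{[k,l]}=0$ for $k+l>n$. Then $\theta w^{[k,l]}=(l+1)w^{[k,l+1]}$, and hence
\begin{equation}\label{eq_basis}
w^{[k,l]}(t+s)=\sum_{i\geq0}\binom{l+i}{l}\ell(s)^i\,w^{[k,l+i]}(t).
\end{equation}
Write $\xi_n=\sum_k\vartheta_{t,k}(s)\,w^{[k,0]}$ on $t+\DD$. Let $\mu_{t,k}$ be the coefficient of $w^{[k,0]}(t)$ in $\mu_t$. By \eqref{eq_moments} and \eqref{eq_basis},
\begin{equation}\label{eq_scalar}
\int_\Lambda\chi_\lambda(s)\,\dd\mu_{t,k}=\vartheta_{t,k}(s).
\end{equation}
This characterizes $\mu_{t,k}$, and shows that it does not depend on $n\geq k$.

\section{The syntomic realization and moment functions of the Eisenstein distribution}
Recall that $\pol_\syn$ is represented by the pairs $(\rho_n,L_n)$. The following theorem gives the value of $\rho_n$ at every point of $P_U$.

\begin{thm}\label{thm_main}
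Let $p$ be any prime and $(E,\alpha)$ any point of $M(\oo)$. Let $C\subset\DD$ be a subgroup of order $p$, with quotient map $\varphi\colon E\to E/C$.
\begin{itemize}
\item[(a)] For every $(z,z')\in P_U(\Cp)$ with $z$ in the fibre over $(E,\alpha)$,
\[
\rho_n(z,z')=\int_{\Lambda\setminus C^\perp}\lambda^{-1}\,\dd\mu_z(\lambda)-\frac1p\,\varphi_\#^{-1}\int_{\varphi(z)}^{z'}L_n .
\]
The last integral is computed in a horizontal basis on the residue polydisc of $U$ that contains $\varphi(z)$ and $z'$, and is viewed in $\Log^n_{\varphi(z)}$.
\item[(b)] For every torsion point $t$ of $E$ with $\delta(t)=1$ and every $s\in\DD$,
\[
\rho_n\big(t+s,\varphi(t+s)\big)=\sum_{k+l\leq n}(-1)^l\,l!\int_{\Lambda\setminus C^\perp}\frac{\chi_\lambda(s)}{\lambda^{l+1}}\,\dd\mu_{t,k}(\lambda)\cdot w^{[k,l]}(t+s).
\]
\end{itemize}
\end{thm}

We first express the averages \eqref{eq_R} as moments. For later use, $C$ may have any order here.

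\begin{lem}\label{lem_moment}
For every finite subgroup $C\subset\DD$ and every $z$ with $\delta(z)=1$,
\[
R_{C,n}(z)=\int_{\Lambda\setminus C^\perp}\lambda^{-1}\,\dd\mu_z .
\]
Moreover $R_{C,n}(t+s)$ is given by the right hand side of Theorem \ref{thm_main}(b).
\end{lem}
\begin{proof}
By Proposition \ref{prop_calculus}(b) we have $R_{C,n}=f_C(\theta)\xi_n$, where
\[
f_C(\lambda)=-\frac1{\#C}\sum_{\tau\in C}\sum_{j\geq1}\beta_j(\lambda)\tau^j .
\]
The product $\lambda f_C(\lambda)=1-\frac1{\#C}\sum_\tau\chi_\lambda(\tau)$ is the characteristic function of $\Lambda\setminus C^\perp$. So $f_C$ equals $\lambda^{-1}$ on this set. It vanishes on $C^\perp\setminus\{0\}$, and by continuity at $0$. This proves the first formula.

For $f\in\Acal$ we claim that
\begin{equation}\label{eq_derivatives}
\int f\,\dd\mu_t=\sum_{k+j\leq n}\int f^{(j)}\,\dd\mu_{t,k}\cdot w^{[k,j]}(t),
\end{equation}
where $f^{(j)}$ is the $j$-th derivative in $\lambda$. Both sides are distributions. For $f=\chi_\lambda(s)$ we have $f^{(j)}=\ell(s)^jf$, and both sides equal $\xi_n(t+s)$ by \eqref{eq_moments}, \eqref{eq_basis} and \eqref{eq_scalar}. So the claim follows from Proposition \ref{prop_calculus}(c).

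By Proposition \ref{prop_calculus}(a) and (b), $R_{C,n}(t+s)=\int f\,\dd\mu_t$ for $f=\chi_\lambda(s)f_C(\lambda)$. On $\Lambda\setminus C^\perp$ the Leibniz rule gives
\[
f^{(j)}=\sum_{l+i=j}\binom{j}{l}\ell(s)^i\,(-1)^l\,l!\,\lambda^{-(l+1)}\chi_\lambda(s).
\]
Insert this into \eqref{eq_derivatives} and sum over $i$ using \eqref{eq_basis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Proposition \ref{prop_average} and Lemma \ref{lem_moment} give (b), and they give (a) for $z'=\varphi(z)$. Let $\Delta$ be the residue polydisc of $\varphi(z)$ in $U$, so that the fibre of $\pr_1\colon P_U\to U$ over $z$ is $\{z\}\times\Delta$. There $\pr_1^*\Log^n$ is constant, and $\Phi$ is a horizontal trivialization of $\Log^n|_\Delta$. Its value at $\varphi(z)$ is $\varphi_\#^{-1}$ by Lemma \ref{lem_Phi}. Equation \eqref{eq_diff} restricts to $\dd\rho_n=-p^{-1}\Phi L_n$ on $\{z\}\times\Delta$. Integrating from $\varphi(z)$ to $z'$ proves (a).
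\end{proof}

\begin{rem}
Let $E$ be ordinary and let $s$ come from a trivialization $\Ef\cong\widehat{\mathbb G}_m$. Then $\Lambda=\Zp$, $C^\perp=p\Zp$ and $\chi_x(s)=(1+s)^x$, and $\varphi(z)$ is the image of $z$ under the canonical Frobenius lift. Take for $t$ an $N$-torsion point and for $v,u$ the canonical basis of $\Hcal$, with $u$ in the unit root subspace. Then $w^{[k,l]}$ is the basis $\hat\omega^{[k,l]}$ of \cite[\S8]{Sp3}, and $\vartheta_{t,k}(s)=\int y^k(1+s)^x\,\dd\mu^{\mathrm{Eis}}(x,y)$ for Katz' measure $\mu^{\mathrm{Eis}}$ \cite[\S\S7, 8]{Sp3}. By \eqref{eq_scalar}, $\mu_{t,k}$ is the image of $y^k\mu^{\mathrm{Eis}}$ under $(x,y)\mapsto x$. So (b) specializes to the main theorem of \cite{Sp3}.
\end{rem}

For a good choice of $C$, the moment can be computed from the $p$-torsion alone. Put $\kappa=p/(p^2-1)$, so that $\kappa\leq2/3$.

\begin{cor}\label{cor_series}
Let $C$ be generated by a non-zero torsion point $\tau\in\DD$ of least absolute value. Then $C$ has order $p$. If $\lambda$ runs through representatives of $(\Lambda\setminus C^\perp)/p\Lambda$, then on $\{\delta=1\}$
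\[
\rho_n(z,\varphi(z))=\sum_{j\geq0}\sum_\lambda\lambda^{-(j+1)}\big((\lambda-\theta)^je_{\lambda,1}\xi_n\big)(z).
\]
The $j$-th term is a rational section of norm at most $c\,p^{-(1-\kappa)j}$, where $c$ depends only on $n$, $p$, $N$ and $D$.
\end{cor}
\begin{proof}
Since $|[p]\tau|<|\tau|$, we have $[p]\tau=0$. By Weierstrass preparation for $[p](s)/s$, the product of the absolute values of the $p^h-1$ non-zero points of $\Ef[p]$ is $|p|$. Hence $|\tau|\leq|p|^{1/(p^2-1)}$. The zeros of $\ell$ are the torsion points, so $\ell$ has no zero with $0<|s|<|\tau|$. Its supremum on $|s|\leq|\tau|$ is therefore $|\tau|$. If $|\lambda\tau|<|p|^{1/(p-1)}$, it follows that $\chi_\lambda(\tau)=\exp(\lambda\ell(\tau))=1$. Thus every $\lambda\notin C^\perp$ satisfies
\[
|\lambda|\geq|p|^{\frac1{p-1}-\frac1{p^2-1}}=|p|^\kappa>|p|.
\]
So $f_C$ lies in $\Acal_1$, and its expansion on each coset is a geometric series. This gives the formula. By Lemma \ref{lem_estimate}, the $j$-th term has norm at most $p^{(j+1)\kappa+2+n-j}\|\xi_n\|$. Finally, the lattice $\mathrm{Sym}^n\Log^1$ is defined on all of $\Ecal$, and a fixed power of $p$ makes $L_n$ integral on $U$. So $\|\xi_n\|$ is bounded independently of $E$.
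\end{proof}

We turn to the Eisenstein classes. The pair $(\rho_n,L_n)$ defines an extension $\Log^n(1)\oplus\Ocal\eta$ of $\Qp(0)$ by $\Log^n(1)$. Here $\eta$ spans $F^0$, $\nabla\eta=L_n$, and Frobenius sends $\eta$ to $\eta-\rho_n$. Let $K/\Qp$ be finite, possibly ramified, and $z\in U(\Ocal_K)$. The fibre at $z$ is an extension of filtered Frobenius modules over $K$. The Frobenius weights of $\Log^n_z(1)$ are at most $-2$, so $1$ has a unique Frobenius invariant lift $\eta^\Phi(z)$. Under the usual identification of the group of such extensions with $\Log^n_z$, the class $z^*\pol_\syn$ is
\[
\Li_n(z)=\eta(z)-\eta^\Phi(z)\in\Log^n_z .
\]
For a torsion point $t$, the components of $\Li_n(t)$ are the syntomic Eisenstein classes of $(E,t)$.

\begin{cor}\label{cor_eis}
Let $(E,\alpha)\in M(\Ocal_K)$ have supersingular reduction, and let $t\notin E[D]$ be a torsion point of order prime to $p$. Let $q>1$ be a power of $p$ with $q\equiv1\bmod N$ and $qt=t$. Then
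\[
\Li_n(t)=\sum_{k+l\leq n}\frac{(-1)^l\,l!}{1-q^{-(k+l+2)}}\int_{\Lambda\setminus q\Lambda}\lambda^{-(l+1)}\,\dd\mu_{t,k}(\lambda)\cdot w^{[k,l]}(t).
\]
\end{cor}
\begin{proof}
We enlarge $K$ as needed. By uniqueness, the Frobenius structure at a point $(z,z')$ of $P_U$ sends $\eta^\Phi(z')$ to $\eta^\Phi(z)$. Hence
\[
\rho_n(z,z')=\Li_n(z)-p^{-1}\Phi\,\Li_n(z').
\]
Fixing $z'$ and using \eqref{eq_diff}, we get $\Li_n(z+\tau)-\Li_n(z)=\int_z^{z+\tau}l_n$ for torsion points $\tau\in\DD$. For $C\subset\DD$ of order $p$, Proposition \ref{prop_average} now says that
\[
\Li_n(\varphi(z))=\sum_{\tau\in C}\varphi_\#\Li_n(z+\tau).
\]
This relation is stable under composition of isogenies. Since $E$ is supersingular, $[q]$ is a composite of isogenies of degree $p$ whose kernels lie in the formal groups. It fixes the point $(E,\alpha,t)$ of $U$. Therefore
\[
R_{E[q],n}(t)=\Li_n(t)-q^{-2}\sum_{\tau\in E[q]}\Li_n(t+\tau)=\big(1-q^{-2}[q]_\#^{-1}\big)\Li_n(t).
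\]
By (L2), $[q]_\#$ multiplies $w^{[k,l]}(t)$ by $q^{k+l}$. Apply Lemma \ref{lem_moment} with $E[q]^\perp=q\Lambda$.
\end{proof}

\section{The polylogarithm of an abelian scheme}\label{sec_abelian}
We return to an abelian scheme $A\to S$ of dimension $g$ and $U=A\setminus A[D]$, as in Section \ref{sec_pol}. After shrinking $S$, fix coordinates $s=(s_1,\dots,s_g)$ on the formal group, and put $|s|=\max|s_i|$.

Let $Y$ be a smooth connected variety over a finite extension of $\Qp$, with morphisms $a,b\colon Y\to S$ and an isogeny $\varphi\colon a^*A\to b^*A$. Let $W\subset Y^\an$ be a non-empty affinoid open and $X=(a^*A)^\an|_W$. We assume that $\varphi$ \emph{lifts Frobenius over $W$}, meaning that $\iota(z)=(z,\varphi(z))$ maps $X$ into $P_A$. The quotient by the canonical subgroup on a Siegel modular variety is an example, but the fibres need not be ordinary. The kernel $C$ has order $p^g$ and lies in the formal group over $W$. After a finite \'etale base change we assume that $C$ and $a^*A[D]$ are constant. By the maximum principle, the supremum $r(C)$ of the $|\tau|$ over $\tau\in C$ and over $W$ is less than $1$.

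For $r(C)<r<1$, let $X_r\subset X$ be the complement of the closed polydiscs $|s|\leq r$ around the $D$-torsion sections. Put $H^i(X^\dagger,-)=\varinjlim_{r\to1}H^i(X_r,-)$. Let $\DR_n$ be the absolute de Rham complex of $\Log^n(g)$, so that $F^0\DR_n^i=F^{g-i}\Log^n\otimes\Omega^i$.

The proof of Lemma \ref{lem_Phi}, applied on each fibre, gives $\iota^*\Phi=\varphi_\#^{-1}$. For a cocycle $(\rho,\xi)$ of the complex \eqref{eq_cone} for $\Log^n(g)$ on $U$, the coboundary of $\iota^*\rho$ is therefore
\begin{equation}\label{eq_boundary}
a^*\xi-p^{-g}\varphi_\#^{-1}\varphi^*b^*\xi ,
\end{equation}
which lies in $F^0$. So $(\rho,\xi)\mapsto\iota^*\rho$ defines a map
\[
\reg_\varphi\colon H^{2g-1}_\syn(U,\Log^n(g))\to H^{2g-2}(X^\dagger,\DR_n/F^0).
\]
For $g=1$ the target is a space of sections of $\Log^n$, and $\reg_\varphi(\pol_\syn)$ is $\iota^*\rho_n$ itself.

We next define the analogue of the integrals in \eqref{eq_R}. For $\tau\in C$ consider
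\[
\gamma_\tau\colon X_r\times\{|x|<r/r(C)\}\to X_r,\qquad(z,x)\mapsto z+(x\tau_1,\dots,x\tau_g).
\]
Parallel transport in $x$ identifies $\gamma_\tau^*\Log^n$ with $\pr_1^*\Log^n$. This identification is horizontal because the connection is integrable. For a form $\xi$ with values in $\Log^n$ put
\[
K_\tau\xi=\int_0^1\big(\partial_x\mathbin{\lrcorner}\gamma_\tau^*\xi\big)\,\dd x .
\]
As in Lemma \ref{lem_R}, the restriction of $\gamma_\tau^*$ to $x=1$ is the algebraic operator $T_\tau$ defined by $\varphi_\#$, which preserves $F^0$. Cartan's formula gives
\begin{equation}\label{eq_homotopy}
\nabla K_\tau+K_\tau\nabla=T_\tau-1 .
\end{equation}
Choose a finite affine cover $(V_j)$ of $A$, and finitely many generators $f_{ij}$ of the ideal of $A[D]$ on each $V_j$. The sets $\{z:\bar z\in V_j,\ |f_{ij}(z)|>r\}$ form an admissible cover of $X_r$. They and their intersections are quasi-Stein, and stable under translations with $|s|\leq r$. So the \v Cech complex of this cover computes cohomology, and $K_\tau$ acts on it. With the usual sign $(-1)^i$ in \v Cech degree $i$, \eqref{eq_homotopy} holds for the total differential.

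\begin{thm}\label{thm_abelian}
Let $\Xi_n$ be a \v Cech cocycle for $F^0\DR_n$ that represents $a^*\pol_\dR$. Then $\reg_\varphi(\pol_\syn)$ is the class of
\[
-p^{-g}\sum_{\tau\in C}K_\tau\Xi_n
\]
in $H^{2g-2}(X^\dagger,\DR_n/F^0)$.
\end{thm}

The following lemma takes the place of the extension of horizontal sections in the proof of Proposition \ref{prop_average}.

\begin{lem}\label{lem_prozero}
The system $\big(H^{2g-2}(X^\dagger,\DR_n)\big)_n$ is pro-zero.
\end{lem}
\begin{proof}
Cover $W\times\{r<|s|<1\}$ by the $g$ open sets $|s_i|>r$. The intersection of those with $i\in I$ is a product of $W$ with open discs and annuli. By termwise integration of Laurent series, its de Rham cohomology relative to $W$ is the exterior algebra over $\Ocal(W)$ on the $\dd\log s_i$ with $i\in I$. The \v Cech complex then shows that the relative de Rham cohomology of $W\times\{r<|s|<1\}$ is $\Ocal(W)$ in degrees $0$ and $2g-1$, and zero otherwise. That of $W\times\{|s|<1\}$ is $\Ocal(W)$ in degree $0$. By Mayer--Vietoris, the cone of
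\[
R\Gamma(X,\Omega^\bullet_{X/W})\to R\Gamma(X_r,\Omega^\bullet_{X/W})
\]
is concentrated in degree $2g-1$.

By (L1), $\DR_n$ has a finite filtration with graded pieces $\mathcal V\otimes\Omega^\bullet_{X/W}[-i]$, where $i\geq0$ and $\mathcal V$ is a vector bundle on $W$. So the corresponding cone for $\DR_n$ lies in degrees at least $2g-1$, and $H^{2g-2}(X_r,\DR_n)=H^{2g-2}(X,\DR_n)$. This group is filtered by subquotients of the $2g-1$ modules $\Omega^i(W)\otimes H^j_\dR(X/W,\Log^n)$ with $i+j=2g-2$. By GAGA and (L3), the transition maps vanish on these. Hence a composite of $2g-1$ transition maps is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_abelian}]
On the algebraic variety $V=a^*A\setminus(a^*A[D]+C)$ we have
\begin{equation}\label{eq_dist_g}
\sum_{\tau\in C}T_\tau a^*\pol_\dR=\varphi_\#^{-1}\varphi^*b^*\pol_\dR
\quad\text{in }\varprojlim_nH^{2g-1}_\dR(V,\Log^n(g)).
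\end{equation}
Indeed, the residues agree as in Lemma \ref{lem_dist}, and the residue map is injective by (L3) and localization. The sheaf $\Log^n$ underlies an admissible variation of mixed Hodge structure \cite{Wil}, so its logarithmic Hodge to de Rham spectral sequence degenerates \cite{Sai}. Thus $F^0H^{2g-1}_\dR$ is the cohomology of $F^0$ of the logarithmic complex, and it maps functorially to the cohomology of $F^0\DR_n$. Since $X_r\subset V^\an$, the relation \eqref{eq_dist_g} also holds in $H^{2g-1}(X^\dagger,F^0\DR_n)$.

Consider the exact sequence
\[
H^{2g-2}(X^\dagger,\DR_n)\to H^{2g-2}(X^\dagger,\DR_n/F^0)\xrightarrow{\ \partial\ }H^{2g-1}(X^\dagger,F^0\DR_n).
\]
By \eqref{eq_homotopy}, the cochain in the theorem has coboundary $\Xi_n-p^{-g}\sum_\tau T_\tau\Xi_n$, which lies in $F^0$. So it defines a class $R_n$ in the middle group. Again by \eqref{eq_homotopy}, $R_n$ depends only on the class of $\Xi_n$ in the right hand group. Hence the $R_n$ form a compatible system. By \eqref{eq_boundary} and \eqref{eq_dist_g}, we have $\partial R_n=\partial\,\reg_\varphi(\pol_\syn)$. The differences $R_n-\reg_\varphi(\pol_\syn)$ therefore form a compatible system in the images of the groups $H^{2g-2}(X^\dagger,\DR_n)$. By Lemma \ref{lem_prozero} they vanish.
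\end{proof}

\end{document}
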